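# Ensemble HDG methods of every order in time with one fixed matrix, and the sharp cost of coefficient contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every p ≥ 2 and k ≥ 0 we construct an ensemble hybridizable discontinuous Galerkin (HDG) method for parameterized convection–diffusion equations. It needs one linear solve per member per step, always with the same symmetric positive definite matrix. It is stable for all mesh sizes and time steps, with no smallness condition on the spread of the coefficients, which may depend on time. With traces of degree k, the solution converges at the rate $h^{k+2}+\tau^p$ under elliptic regularity, and the flux at the rate $h^{k+1}+\tau^p$, both in $L^\infty(0,T;L^2)$. If the diffusion coefficients have contrast κ, the temporal error is $O((\sqrt\kappa\,\tau)^p)$. We prove that no unconditionally stable shared-matrix linear multistep method has a better dependence on κ.

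## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope. For $j=1,\dots,J$ consider

$$\partial_tu_j+\nabla\cdot q_j+\beta_j\cdot\nabla u_j=f_j,\qquad q_j=-A_j\nabla u_j\quad\text{in }\Omega\times(0,T],\tag{1}$$

with $u_j=g_j$ on $\partial\Omega$ and given initial values. Ensemble methods, introduced by Jiang and Layton [3], advance all members by solving one linear system with J right-hand sides. We denote the time step by τ.

### Previous results

Chen, Pi, Xu and Zhang [1] introduced the ensemble HDG method. They take $A_j=c_j^{-1}$ and $\nabla\cdot\beta_j=0$, and assume $|c_j^n-\bar c^n|<\min(\bar c^n,\bar c^{n-1})$, where $\bar c$ is the ensemble mean. They prove the rate $h^{k+1}+\tau$ for $u_j$ in $L^\infty(L^2)$ and for $q_j$ in $L^2(L^2)$. For k ≥ 1 and time-independent coefficients, and under elliptic regularity, postprocessing gives $h^{k+2}+\tau$ in $L^2(L^2)$.

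The best ensemble HDG result we know is that of Yu, Chen, Pi and Zhang [2]. They obtain $h^{k+2}+\tau^2$ in $L^\infty(L^2)$ for all k ≥ 0, on polyhedral meshes and with time-dependent coefficients. They assume $\nabla\cdot\beta_j\le0$ and the stronger condition $|c_j^n-\bar c^n|<\frac13\min(\bar c^n,\bar c^{n-1},\bar c^{n-2})$. Their matrix changes in time when the coefficients do.

The closest results on the time discretization are the following.

- Han, Liu, Wang and Zheng [4] give a second-order ensemble method for the Navier–Stokes equations with a fixed matrix. It allows any spread of constant viscosities. For general spatially varying viscosities they assume $\bar\nu/3<\nu_j<4\bar\nu/3$.
- Akrivis, Crouzeix and Makridakis [5] treat implicit–explicit BDF methods of order p ≤ 6 when the explicit operator has relative size below $1/(2^p-1)$. Huang and Shen [6] give more stable variants of orders two to four.
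- Rosales, Seibold, Shirokoff and Zhou [7, 8] give multistep schemes of order p ≤ 5 that can be made unconditionally stable for any contrast κ, for time-independent matrices. For 3 ≤ p ≤ 5 their error constant grows at least like $\kappa^p$ (see Section 7).

### What is new

Theorem 1 gives every temporal order with one solve per step and one fixed matrix. It allows arbitrary contrast, time-dependent matrix coefficients, and any sign of $\nabla\cdot\beta_j$. It bounds the flux error uniformly in time, and it includes a starting procedure that uses the same matrix. The temporal error constant is $O(\kappa^{p/2})$. Theorem 2 shows that this growth is unavoidable, however many steps a method uses.

As in [1, 2], we assume smooth solutions, and the constants are not uniform in the convection-dominated limit. We do not optimize their dependence on p.

Several ingredients come from earlier work. We use the Lehrenfeld–Schöberl stabilization [9, 10], as in [2], and the convection form of [1]. We also use a dominating implicit operator [11], a Nevanlinna–Odeh multiplier [12], freezing of coefficients as in [13], and Taylor starting values as in [5]. Our extrapolation combines Nesterov's momentum step [14] with a filter that has a multiple pole near 1, a device related to [7].

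## 2. The method and the main results

Fix integers p ≥ 2 and k ≥ 0. We make two assumptions.

**(A1)** The matrices $A_j(x,t)$ are symmetric and $A_*\le A_j\le\kappa A_*$. Here $A_*(x)$ is symmetric, bounded and uniformly positive definite, and κ ≥ 16.

**(A2)** $A_j,\beta_j\in C^{p+1}([0,T];W^{k+1,\infty}(\Omega))$ and $u_j\in C^{p+2}([0,T];H^{k+2}(\Omega))$.

Every finite family of bounded, symmetric, uniformly elliptic coefficients satisfies (A1) for some κ. From now on we drop the index j. We write $\|\cdot\|_r$ for the $H^r(\Omega)$ norm.

Put ν = 1 if the solution $\psi\in H^1_0(\Omega)$ of $-\nabla\cdot(A(t)\nabla\psi)=\varphi$ satisfies $\|\psi\|_2\le C\|\varphi\|_0$, uniformly in t. This holds for convex Ω. Otherwise put ν = 0.

### 2.1 Space discretization

Let $\mathcal T_h$ belong to a regular family of polytopal meshes [15, Ch. 1], for example shape-regular simplicial meshes. Let $\Pi_l$ be the elementwise $L^2$ projection onto polynomials of degree at most l. Let $\Pi_F$ be the facewise $L^2$ projection onto degree at most k. We use the discrete trace inequality for polynomials and the estimate

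$$\|w-\Pi_lw\|_{K}+h_K^{1/2}\|w-\Pi_lw\|_{\partial K}\le Ch_K^r|w|_{H^r(K)},\qquad 1\le r\le l+1.\tag{2}$$

The pairings $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ are the sums of the $L^2(K)$ and $L^2(\partial K)$ products. The norm of the second is $\|\cdot\|_\partial$. Derivatives act elementwise.

Let X consist of the pairs $v=(v_\circ,\hat v)$, where $v_\circ$ has degree at most k+1 on each element and $\hat v$ has degree at most k on each face. Let $X^0$ be the subspace with $\hat v=0$ on $\partial\Omega$. Put $Iw=(\Pi_{k+1}w,\Pi_Fw)$. The discrete gradient $Gv$ is the piecewise polynomial vector field of degree at most k with

$$(Gv,\boldsymbol\varphi)=-(v_\circ,\nabla\cdot\boldsymbol\varphi)+\langle\hat v,\boldsymbol\varphi\cdot\mathbf n\rangle$$

for all such fields $\boldsymbol\varphi$. Then $GIw=\Pi_k\nabla w$. Define

$$\begin{aligned}
m(w,v)&=(w_\circ,v_\circ),& s(w,v)&=\langle h_K^{-1}(\Pi_Fw_\circ-\hat w),\Pi_Fv_\circ-\hat v\rangle,\\
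a_*(w,v)&=(A_*Gw,Gv)+s(w,v),& a(t;w,v)&=(A(t)Gw,Gv)+s(w,v),
\end{aligned}$$

$$b(t;w,v)=(\beta(t)\cdot\nabla w_\circ,v_\circ)-\langle(\beta(t)\cdot\mathbf n)w_\circ,\hat v\rangle .$$

Write $|v|^2=m(v,v)$, $\|v\|^2=a_*(v,v)$ and $\|v\|_\tau^2=|v|^2+\tau\|v\|^2$. Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$ on $X^0$.

### 2.2 Time discretization

Let $\tau=T/N$, $t_n=n\tau$ and $DU^n=U^n-U^{n-1}$. A *filter* is a real rational function F with no pole in the disc $\mathbb B=\{|z-1|\le1\}$. Expand $F(1-\zeta)=\sum_{i\ge0}F_i\zeta^i$ and set

$$F(D)U^n=\sum_{i\ge0}F_iU^{n-i},\qquad [F]=\sum_{i\ge0}|F_i|.$$

The $F_i$ decay geometrically, so F(D) acts on sequences of polynomial growth as $n\to-\infty$. Products of filters correspond to compositions, $[\cdot]$ is submultiplicative, and $F_0=F(1)$.

Define the numbers

$$\ell=\sqrt\kappa-1,\qquad\sigma=\frac1{8p\sqrt\kappa},\qquad c_i=\sum_{l=1}^i\binom{i-1}{l-1}\frac{\sigma^l}{l+1},$$

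and the filters

$$y=\frac z{\sigma+z},\qquad \mu=1+\sum_{i=1}^{p-1}c_iy^i,\qquad \phi=\big((1+\sigma)y\big)^{p-1},\qquad E=\frac{z(2+\ell z)}{2+\ell}\,\phi,\qquad\Gamma=1-E.$$

Since $E(1)=1$, the extrapolation $\widetilde U^n=\Gamma(D)U^n$ involves only earlier time levels. Set

$$\mathcal L^n(U;v)=\tau^{-1}m(\mu(D)DU^n,v)+\kappa a_*(U^n-\widetilde U^n,v)+a(t_n;\widetilde U^n,v)+b(t_n;\widetilde U^n,v).$$

**The scheme.** Given an X-valued polynomial P of degree at most p, put $U^n=P(t_n)$ for n ≤ 0. For $1\le n\le N$, find $U^n\in X$ with $\hat U^n=\Pi_Fg(t_n)$ on $\partial\Omega$ and

$$\mathcal L^n(U;v)=(f(t_n),v_\circ)\qquad\text{for all }v\in X^0.\tag{3}$$

The discrete flux is $q_h^n=-\Pi_k(A(t_n)GU^n)$.

The unknown $U^n$ enters (3) only through the form

$$S=\mu(1)\tau^{-1}m+\kappa a_*.$$

This form is symmetric positive definite on $X^0$ and **independent of j and n**. Static condensation leaves only the face unknowns of degree k, as in [1, 2].

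No infinite history is stored. The sequences $V_i=y(D)^iU$ satisfy $(1+\sigma)V_i^n=V_i^{n-1}+DV_{i-1}^n$. A step therefore needs only the p+1 vectors $V_0^{n-1},\dots,V_{p-1}^{n-1},V_{p-1}^{n-2}$. Their initial values are finite sums, because $D^{p+1}$ annihilates the polynomial history.

### 2.3 The starting polynomial

Let $\mathrm T_p$ denote the Taylor polynomial of degree p at t = 0. The polynomial $u_*=\mathrm T_pu$ is computed from the data by differentiating (1) at t = 0. Define

$$\mathcal E(t;w,v)=a(t;Iw,v)+(\nabla\cdot(A(t)\nabla w),v_\circ),\qquad S_t=\mu(1)\tau^{-1}m+a(t).$$

At each node $t=t^{(i)}=i\tau/p$, $0\le i\le p$, consider the problem

$$\eta_i\in X^0,\qquad S_t(\eta_i,v)=-\mathcal E(t;u_*(t),v)\quad\text{for all }v\in X^0.\tag{4}$$

Let $\bar\eta_i$ be the result of $\lceil p\sqrt\kappa\ln N\rceil$ conjugate gradient steps for (4), started at zero and preconditioned by S. Define P by

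$$P(t^{(i)})=Iu_*(t^{(i)})+\bar\eta_i,\qquad 0\le i\le p.$$

The start thus costs $O(p^2\sqrt\kappa\ln N)$ solves with S, once.

### 2.4 Results

Constants denoted $C_1$ depend only on p, k, T, Ω, the mesh regularity, $A_*$, $\sup_t\|\partial_tA\|_{L^\infty}$ and $\sup_t\|\beta\|_{W^{1,\infty}}$. They do not depend on κ. Constants denoted C may also depend on κ, the norms in (A2) and the elliptic regularity constant. No constant depends on h, τ or J.

**Theorem 1.** Assume (A1) and (A2). The following hold for all h and all N ≥ 1.

(a) If g = 0 and P is any $X^0$-valued polynomial of degree at most p, then

$$\max_{1\le n\le N}|U^n|+\Big(\tau\sum_{n=1}^N\|U^n\|^2\Big)^{1/2}\le C_1\Big(\tau\sum_{n=1}^N\|f(t_n)\|_0^2\Big)^{1/2}+C\max_i\|P(t^{(i)})\|_\tau .$$

(b) Let g be general, let P be as in Section 2.3, and put $\mathcal N=\max_t(\|\partial_t^pu\|_1+\|\partial_t^{p+1}u\|_0)$. Then

$$\max_{1\le n\le N}\|u(t_n)-U^n_\circ\|_0\le C_1\mathcal N(\sqrt\kappa\,\tau)^p+Ch^{k+1}(h^\nu+\tau^p),\tag{5}$$

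$$\Big(\tau\sum_{n=1}^N\|\nabla u(t_n)-GU^n\|_0^2\Big)^{1/2}\le C_1\mathcal N(\sqrt\kappa\,\tau)^p+Ch^{k+1},\tag{6}$$

$$\max_{1\le n\le N}\|q(t_n)-q_h^n\|_0\le C(h^{k+1}+\tau^p).\tag{7}$$

In particular, on a convex domain the error in (5) is $O(h^{k+2}+\tau^p)$, without postprocessing.

For the lower bound, consider $u'+r\lambda u=f$ with λ > 0 and $r\in[1,\kappa]$. This is one eigenmode of (1) with $A=rA_*$ and β = 0. A *shared-matrix multistep method* has the form

$$\tau^{-1}\alpha(\mathsf B)U^n+\lambda(\gamma_0+r\gamma_1)(\mathsf B)U^n=\vartheta(\mathsf B)f(t_n),\qquad\gamma_1(0)=0\ne\gamma_0(0).\tag{8}$$

Here $\mathsf B$ is the backward shift. The polynomials $\alpha,\gamma_0,\gamma_1,\vartheta$ have any degree, and may depend on κ but not on r, λ or τ. The condition $\gamma_1(0)=0$ says that the matrix does not depend on the member r.

Put $\Delta_r=\gamma_0+r\gamma_1$. Call (8) *unconditionally stable* if $\alpha+\lambda\tau\Delta_r$ has no zero in $|\zeta|<1$ for any λτ > 0 and $r\in[1,\kappa]$. This is necessary for the homogeneous recurrence to be uniquely solvable with bounded solutions.

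For the exact solution $u=e^{i\theta t/\tau}$, the time-harmonic solution of (8) tends to $\mathcal H_r(\theta)u(t_n)$ as λ → ∞, where

$$\mathcal H_r(\theta)=r\vartheta(e^{-i\theta})/\Delta_r(e^{-i\theta}).$$

We omit the finitely many θ at which the denominator vanishes. The best constant in an error bound $K\tau^p\sup|u^{(p)}|$ for these stiff modes is therefore

$$K_p=\sup_{r\in[1,\kappa]}\ \sup_{0<|\theta|\le\pi}|\mathcal H_r(\theta)-1|\,|\theta|^{-p}.$$

**Theorem 2.** Let κ ≥ 16. Every unconditionally stable method (8) satisfies

$$K_p\ge\tfrac13(\sqrt\kappa/5)^p.$$

The time discretization in (3) is such a method, and it satisfies $K_p\le2(8p\sqrt\kappa)^p$.

## 3. Properties of the filters

Put $W=1+\ell z$ and $\chi=(\mu-1)/z$. Let $\mu_B=\sum_{l=0}^{p-1}z^l/(l+1)$, so that $\tau^{-1}\mu_B(D)D$ is the backward difference formula of order p.

**Lemma 3.** On $\mathbb B$ the following hold.

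1. $|\mu-1|\le p\sigma$, $|\chi|\le8/7$ and $|\Gamma|\le6$.
2. $\operatorname{Re}\dfrac{\kappa E+r\Gamma}{W}\ge\dfrac12$ for all $r\in[1,\kappa]$.
3. $[\kappa E/z^p]\le\sigma^{-p}$. Also $\mu=\mu_B+z^pR$ for a filter R with $[R]\le C_p\sigma^{1-p}$, where $C_p$ depends only on p.

*Proof.* On $\mathbb B$ we have $\operatorname{Re}z\ge0$, so $|y|\le1$ and $\operatorname{Re}W\ge1$. Also $p\sigma\le1/32$, so $(1+\sigma)^p\le8/7$.

(1) The $c_i$ are positive and increasing, and $c_i\le\frac\sigma2(1+\sigma)^{i-1}$. Hence $|\mu-1|\le p\sigma$. Since $y/z=(1-y)/\sigma$,

$$\sigma\chi=c_1+\sum_{i=2}^{p-1}(c_i-c_{i-1})y^{i-1}-c_{p-1}y^{p-1}.$$

Thus $|\chi|\le2c_{p-1}/\sigma\le8/7$. Finally $|E|\le2\cdot2\cdot\frac87<5$.

(2) The expression is affine in r, so it suffices to check the endpoints.

At r = κ it equals $\kappa\operatorname{Re}(1/W)$. The function 1/W maps $\mathbb B$ onto the disc with diameter $[1/(1+2\ell),1]$. So the value is at least $\kappa/(2\sqrt\kappa-1)\ge1$.

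At r = 1 we use $(\kappa-1)E=(W^2-1)\phi$, which gives

$$\frac{\kappa E+\Gamma}W=W-\Big(1+\frac1W\Big)\ell z(1-\phi).$$

Now $z\,(1-(1+\sigma)y)=\sigma(1-z)y$ has modulus at most σ. Factoring $1-\phi$ as a geometric sum gives $|z(1-\phi)|\le2p\sigma$. The subtracted term therefore has modulus at most $4\ell p\sigma\le1/2$.

(3) The expansion of $1/(1+\sigma-\zeta)$ has positive coefficients. Hence $[(\sigma+z)^{-1}]=1/\sigma$ and $[y]\le2$. From

$$\frac{\kappa E}{z^p}=\frac{\kappa(1+\sigma)^{p-1}}{2+\ell}\Big(\frac2{\sigma+z}+\ell y\Big)(\sigma+z)^{2-p}$$

we get $[\kappa E/z^p]\le\frac87\sqrt\kappa\cdot3\sigma^{1-p}\le\sigma^{-p}$.

Next, $z=\sigma y/(1-y)$. Taylor expansion in y gives, for $1\le l\le p-1$,

$$z^l-\sigma^l\sum_{i=l}^{p-1}\binom{i-1}{l-1}y^i=\frac{\sigma^ly^p\pi_l(y)}{(1-y)^l}=\frac{z^p\,\pi_l(y)}{(\sigma+z)^{p-l}},$$

where the polynomial $\pi_l$ depends only on l and p. Divide by l+1 and sum over l. The left side becomes $\mu_B-\mu$, and the bound on $[R]$ follows. ∎

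Let F be a filter. Let $w^n$ take values in a space with a semi-inner product $(\cdot,\cdot)_\sharp$, with $w^n=0$ for n ≤ 0. Then for every M,

$$\sum_{n=1}^M|F(D)w^n|_\sharp^2\le\max_{\mathbb B}|F|^2\sum_{n=1}^M|w^n|_\sharp^2,\qquad \sum_{n=1}^M(F(D)w^n,w^n)_\sharp\ge\min_{\mathbb B}\operatorname{Re}F\,\sum_{n=1}^M|w^n|_\sharp^2.\tag{9}$$

To see this, replace $w^n$ by 0 for n > M, which changes none of these sums, and apply Parseval's identity.

## 4. Spatial estimates

The arguments in this section are of the standard type for HDG and hybrid high-order methods; compare [10, 15].

Integrate by parts in the definition of G, take $\boldsymbol\varphi=\nabla v_\circ$, and use the discrete trace inequality. This gives $\|\nabla v_\circ\|_0\le C_1\|v\|$. By (2), $\|v_\circ-\Pi_Fv_\circ\|_{\partial K}\le C_1h_K^{1/2}\|\nabla v_\circ\|_K$. Therefore

$$\|\nabla v_\circ\|_0+\|h_K^{-1/2}(v_\circ-\hat v)\|_\partial\le C_1\|v\|.\tag{10}$$

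Estimate (2) also gives $\|Iw\|\le C_1\|w\|_1$, and $s(Iw,Iw)^{1/2}\le C_1h^r\|w\|_{r+1}$ for $0\le r\le k+1$.

For $\boldsymbol\varphi\in H^1(\Omega)^d$ and $v\in X^0$ we have $\langle\boldsymbol\varphi\cdot\mathbf n,\hat v\rangle=0$. Testing the definition of G with $\Pi_k\boldsymbol\varphi$ and integrating by parts gives

$$(\boldsymbol\varphi,Gv)+(\nabla\cdot\boldsymbol\varphi,v_\circ)=\langle(\boldsymbol\varphi-\Pi_k\boldsymbol\varphi)\cdot\mathbf n,\,v_\circ-\hat v\rangle.\tag{11}$$

By solving a Poisson problem on a ball containing Ω, choose $\boldsymbol\varphi$ with $\nabla\cdot\boldsymbol\varphi=v_\circ$ and $\|\boldsymbol\varphi\|_1\le C_1|v|$. Then (10) and (11) give

$$|v|\le C_1\|v\|\qquad(v\in X^0).\tag{12}$$

The form $b(t;w,v)$ depends on w only through $w_\circ$. We use the same notation when $w_\circ$ is any piecewise $H^1$ function. For $v\in X^0$, integration by parts, (10) and (12) give

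$$|b(t;w,v)|=\big|-(w_\circ,\nabla\cdot(\beta v_\circ))+\langle(\beta\cdot\mathbf n)w_\circ,v_\circ-\hat v\rangle\big|\le C_1\big(\|w_\circ\|_0+\|h_K^{1/2}w_\circ\|_\partial\big)\|v\|.\tag{13}$$

Moreover $b(t;u,v)=(\beta\cdot\nabla u,v_\circ)$, because u has single-valued traces.

By (A1), (13) and the discrete trace inequality, there are constants $L,B\le C_1$ such that for $w\in X$ and $v\in X^0$,

$$\begin{gathered}\|w\|^2\le a(t;w,w)\le\kappa\|w\|^2,\qquad|\partial_ta(t;w,v)|\le L\|w\|\|v\|,\\ |b(t;w,v)|\le B|w|\|v\|,\qquad|\partial_tb(t;w,v)|\le C|w|\|v\|.\end{gathered}\tag{14}$$

Taking $\boldsymbol\varphi=A\nabla w$ in (11) gives

$$\mathcal E(t;w,v)=(A(\Pi_k\nabla w-\nabla w),Gv)+\langle(\boldsymbol\varphi-\Pi_k\boldsymbol\varphi)\cdot\mathbf n,v_\circ-\hat v\rangle+s(Iw,v).\tag{15}$$

Hence $\|\mathcal E(t;w,\cdot)\|_*\le Ch^r\|w\|_{r+1}$ for $1\le r\le k+1$.

**Lemma 4.** Let $w\in C^{p+1}([0,T];H^{k+2})$ and $\mathcal E_w(t;v)=\mathcal E(t;w(t),v)$. Define $\xi_w(t)\in X^0$ by $a(t;\xi_w,v)=-\mathcal E_w(t;v)$ for all $v\in X^0$. Then, with C depending on the norm of w,

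$$\|\partial_t^i\mathcal E_w\|_*+\|\partial_t^i\xi_w\|\le Ch^{k+1}\quad(0\le i\le p+1),\qquad|\xi_w|+|\partial_t\xi_w|\le Ch^{k+1+\nu}.$$

*Proof.* Write $\xi=\xi_w$. Each $\partial_t^i\mathcal E_w$ is a sum of terms of the three types in (15), with A, w and $\boldsymbol\varphi$ replaced by time derivatives. This gives its bound. Differentiating the equation for ξ and using induction on i gives the bound on $\|\partial_t^i\xi\|$. For ν = 0 the last claim follows from (12).

Let ν = 1. We first show that for $\psi\in H^2\cap H_0^1$,

$$|\partial_t^i\mathcal E_w(t;I\psi)|\le Ch^{k+2}\|\psi\|_2.\tag{16}$$

It suffices to treat the three terms of (15).

- The first equals $(\Pi_k\nabla w-\nabla w,\,A\Pi_k\nabla\psi-\Pi_0(A\nabla\psi))$. Its two factors are of order $h^{k+1}$ and h.
- In the second we may replace $\Pi_F\psi$ by ψ. Indeed, $\langle\Pi_k\boldsymbol\varphi\cdot\mathbf n,\psi-\Pi_F\psi\rangle=0$ by orthogonality. Also $\langle\boldsymbol\varphi\cdot\mathbf n,\psi-\Pi_F\psi\rangle=0$, because interior faces cancel and ψ vanishes on $\partial\Omega$. By (2), the two factors are then of order $h^{k+1/2}$ and $h^{3/2}$.
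- The third is at most $s(Iw,Iw)^{1/2}s(I\psi,I\psi)^{1/2}\le Ch^{k+2}\|\psi\|_2$.

This proves (16).

For $i\in\{0,1\}$ and fixed t, let $\psi\in H_0^1$ solve $-\nabla\cdot(A\nabla\psi)=\partial_t^i\xi_\circ$. Then

$$\begin{aligned}|\partial_t^i\xi|^2&=a(t;\partial_t^i\xi,I\psi)-\mathcal E(t;\psi,\partial_t^i\xi)\\&=-\partial_t^i\mathcal E_w(t;I\psi)-i\,(\partial_tA\,G\xi,\Pi_k\nabla\psi)-\mathcal E(t;\psi,\partial_t^i\xi).\end{aligned}$$

The first and last terms are bounded by $Ch^{k+2}\|\psi\|_2$, and $\|\psi\|_2\le C|\partial_t^i\xi|$. This settles i = 0.

For i = 1, replace $\Pi_k\nabla\psi$ by $\nabla\psi$ in the middle term, at a cost of $Ch\|\xi\|\|\psi\|_2$. Then apply (11) with $\boldsymbol\varphi=\partial_tA\,\nabla\psi$. The middle term is thus at most $C(|\xi|+h\|\xi\|)\|\psi\|_2\le Ch^{k+2}\|\psi\|_2$. ∎

## 5. Stability

In this section $e^n\in X^0$, $e^n=0$ for n ≤ 0, and

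$$\mathcal L^n(e;v)=F^n(v)+m(Q^n,v)\qquad(v\in X^0,\ 1\le n\le N),\tag{17}$$

where the $F^n$ are linear functionals and $Q^n\in X$. A tilde always denotes application of Γ(D).

**Proposition 5.** Let $\mathcal F=(\tau\sum_{n=1}^N\|F^n\|_*^2)^{1/2}$ and $\mathcal Q=\tau\sum_{n=1}^N|Q^n|$. Then

$$\max_n|e^n|+\Big(\tau\sum_{n=1}^N\|e^n\|^2\Big)^{1/2}\le C_0(\mathcal F+\sqrt\kappa\,\mathcal Q),$$

where $C_0$ depends only on $(B^2+L^2T)T$.

*Proof.* Fix $M\le N$. Test (17) with $w^n=W(D)e^n=e^n+\ell De^n$ and sum over $1\le n\le M$. Unmarked sums below have this range. Put $\Sigma=\sum|De^n|^2$ and $Z_M=\tau\sum\|w^n\|^2$.

*Step 1: the time derivative.* Let $\omega=\chi(D)De$, so that $\mu(D)De=De+D\omega$. Then

$$\sum m(\mu(D)De^n,w^n)=\sum m(De^n,e^n)+\ell\sum m(\mu(D)De^n,De^n)+\sum m(D\omega^n,e^n).$$

The first term equals $\frac12|e^M|^2+\frac12\Sigma$. By (9) and Lemma 3(1), the second is at least $\ell(1-p\sigma)\Sigma\ge(\ell-\frac18)\Sigma$, and $\sum|\omega^n|^2\le\frac{64}{49}\Sigma$. Summation by parts shows that the third equals

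$$m(\omega^M,e^M)-\sum m(\omega^{n-1},De^n)\ \ge\ -\tfrac14|e^M|^2-\big(\tfrac{64}{49}+\tfrac87\big)\Sigma.$$

Since ℓ ≥ 3, the total coefficient of Σ is positive. Hence

$$\sum m(\mu(D)De^n,w^n)\ge\tfrac14|e^M|^2.$$

*Step 2: the diffusion, frozen at $t_M$.* Choose an $a_*$-orthonormal basis of $X^0$ that diagonalizes $a(t_M)$. By (14) its eigenvalues r lie in [1,κ]. Apply (9) to each coordinate of w with the filter $(\kappa E+r\Gamma)/W$. Lemma 3(2) gives

$$\tau\sum\big[\kappa a_*(E(D)e^n,w^n)+a(t_M;\tilde e^n,w^n)\big]\ge\tfrac12Z_M.$$

*Step 3: the remaining terms.* Let $\bar e=\max_{n\le N}|e^n|$, so that $|w^n|\le2\sqrt\kappa\,\bar e$. Steps 1 and 2 and (14) give

$$\tfrac14|e^M|^2+\tfrac12Z_M\le\tau\sum\|w^n\|\big(\|F^n\|_*+B|\tilde e^n|+L(t_M-t_n)\|\tilde e^n\|\big)+2\sqrt\kappa\,\mathcal Q\bar e.$$

Since Γ(1) = 0, the function $\Gamma/(1-z)$ is a filter. It is bounded by 6 on $\mathbb B$ by the maximum principle. As $1-D$ is the backward shift, (9) gives

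$$\sum|\tilde e^n|^2\le36\sum_{i<M}|e^i|^2.$$

Next, $(t_M-t_n)^2\le T\tau\,\#\{i:n\le i<M\}$ and $|\Gamma/W|\le6$. So

$$\tau\sum(t_M-t_n)^2\|\tilde e^n\|^2\le T\tau\sum_{i<M}\tau\sum_{n\le i}\|\tilde e^n\|^2\le36T\tau\sum_{i<M}Z_i.$$

By Young's inequality, $\Lambda_M=|e^M|^2+Z_M$ satisfies

$$\Lambda_M\le12\mathcal F^2+8\sqrt\kappa\,\mathcal Q\bar e+432(B^2+L^2T)\,\tau\sum_{i<M}\Lambda_i.$$

The last sum excludes i = M, so the discrete Gronwall lemma applies with no restriction on τ. It gives

$$\max_M\Lambda_M\le\exp\big(432(B^2+L^2T)T\big)\,\big(12\mathcal F^2+8\sqrt\kappa\,\mathcal Q\bar e\big).$$

Absorb $\bar e\le\max_M\Lambda_M^{1/2}$ by Young's inequality. Finally $\tau\sum_{n\le N}\|e^n\|^2\le Z_N$ by (9), since $|1/W|\le1$. ∎

**Proposition 6.** Set $F^0=0$ and $\epsilon=\sum_{n=1}^N\|DF^n\|_*+\tau^{1/2}\sum_{n=1}^N|Q^n|$. Then $\max_n\|e^n\|\le C\epsilon$.

*Proof.* We have $\|F^n\|_*\le\epsilon$, so Proposition 5 gives

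$$\max_n|e^n|^2+\tau\sum_n\|e^n\|^2\le C\epsilon^2.\tag{18}$$

Set $Q^0=0$ and subtract consecutive equations (17). Then De satisfies (17) with data $DF^n$ and $DQ^n$, plus a functional of norm at most $C\tau\|\tilde e^{n-1}\|$, by (12) and (14). Proposition 5, (9) and (18) give $\tau\sum_n\|De^n\|^2\le C\tau\epsilon^2$. That is,

$$\sum_n\|De^n\|^2\le C\epsilon^2.\tag{19}$$

Choose M to maximize $\|e^M\|$. Let sums run over $1\le n\le M$, and put $\Sigma=\sum|De^n|^2$. Set $\Phi^n=F^n-b(t_n;\tilde e^n,\cdot)$. Testing (17) with $De^n$ gives

$$\begin{aligned}\tau^{-1}\sum m(\mu(D)De^n,De^n)+\sum a(t_n;e^n,De^n)={}&-\sum(\kappa a_*-a(t_n))(E(D)e^n,De^n)\\&+\sum m(Q^n,De^n)+\sum\Phi^n(De^n).\end{aligned}$$

By (9), (14) and (18), the left side is at least $\frac12\Sigma/\tau+\frac12\|e^M\|^2-C\epsilon^2$.

On the right, the first sum is at most $C\epsilon^2$ by (9) and (19), since E/z is a filter. The second is at most $\epsilon(\Sigma/\tau)^{1/2}$. The third equals $\Phi^M(e^M)-\sum(D\Phi^n)(e^{n-1})$. By (14) and (18),

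$$\|\Phi^M\|_*\le C\epsilon,\qquad\|D\Phi^n\|_*\le\|DF^n\|_*+B|\Gamma(D)De^n|+C\tau\epsilon.$$

So by (9) and (18) the third sum is at most $C\epsilon(\|e^M\|+(\Sigma/\tau)^{1/2})$. Young's inequality finishes the proof. ∎

## 6. Proof of Theorem 1

### 6.1 The history, and part (a)

Let Z be an $X^0$-valued polynomial of degree at most p, and put $\varepsilon(Z)=\max_i\|Z(t^{(i)})\|_\tau$. Let $H^n=Z(t_n)$ for n ≤ 0 and $H^n=0$ for n ≥ 1. Lagrange interpolation gives $\|H^n\|_\tau\le C(1+|n|)^p\varepsilon(Z)$.

The coefficients of the filters zμ, E and Γ are bounded by $C\varrho^i$, with ϱ < 1 depending only on p and κ. For each of these filters F and each n ≥ 1,

$$\|F(D)H^n\|_\tau\le C\sum_{i\ge n}\varrho^i(1+i-n)^p\,\varepsilon(Z)\le C\varrho^n\varepsilon(Z).$$

With $Q_H^n=\tau^{-1}\mu(D)DH^n$, we therefore have

$$\mathcal L^n(H;v)=F_H^n(v)+m(Q_H^n,v),\qquad\tau^{1/2}\|F_H^n\|_*+\tau|Q_H^n|\le C\varrho^n\varepsilon(Z).\tag{20}$$

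These data contribute $C\varepsilon(Z)$ to the bound in Proposition 5, and $C\tau^{-1/2}\varepsilon(Z)$ to the bound in Proposition 6. Taking Z = P and e = U − H, and using (12), proves part (a).

### 6.2 The error equation

We compare U with two functions: $Y=Iu+\xi_u$ for (5) and (6), and $Y=Iu$ for (7). In both cases extend Y to t < 0 by $\mathrm T_pY$, and write $Y^n=Y(t_n)$. The extension is $C^p$, and its derivative of order p+1 is bounded and vanishes for t < 0.

The polynomial $Z=P-\mathrm T_pY$ takes values in $X^0$. Let H be its history as in Section 6.1, and put $e=U-Y-H$. Then $e^n\in X^0$, $e^n=0$ for n ≤ 0, and

$$\mathcal L^n(e;v)=-\rho(t_n;v)-\Theta^n(v)-\mathcal L^n(H;v).\tag{21}$$

The spatial and temporal defects here are

$$\begin{aligned}\rho(t;v)&=m(Y',v)+a(t;Y,v)+b(t;Y,v)-(f,v_\circ),\\ \Theta^n(v)&=m(\delta^n,v)+\big(\kappa a_*-a(t_n)-b(t_n)\big)(E(D)Y^n,v),\end{aligned}$$

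where $\delta^n=\tau^{-1}\mu(D)DY^n-Y'(t_n)$. By Lemma 3(3),

$$\delta^n=\delta_B^n+R(D)\,\tau^{-1}D^{p+1}Y^n,\qquad E(D)Y^n=(E/z^p)(D)\,D^pY^n,\tag{22}$$

with $\delta_B^n=\tau^{-1}\mu_B(D)DY^n-Y'(t_n)$.

The backward difference formula is exact for polynomials of degree p, so $|\delta_B^n|\le C_p\tau^p\sup|Y^{(p+1)}|$. In either seminorm, $D^iY^n$ is bounded by $\tau^i$ times the supremum of $Y^{(i)}$, for $i=p,p+1$. Lemma 3(3), (12) and (14) now give

$$\|\Theta^n\|_*\le C_1(\sqrt\kappa\,\tau)^p\big(\sup\|Y^{(p)}\|+\sup|Y^{(p)}|+\sup|Y^{(p+1)}|\big).$$

By Lemma 4, for both choices of Y,

$$\|\Theta^n\|_*\le C_1\mathcal N(\sqrt\kappa\,\tau)^p+Ch^{k+1}\tau^p.\tag{23}$$

### 6.3 Accuracy of the start

The quantity $\tau S_t(v,v)$ is equivalent to $\|v\|_\tau^2$, with constants depending only on κ. Testing (4) with $\eta_i$ gives $\|\eta_i\|_\tau\le C\tau^{1/2}h^{k+1}$.

We have $\kappa^{-1}S\le S_t\le S$. By the standard conjugate gradient bound, l steps reduce the error in the $S_t$ norm by the factor $2\big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\big)^l\le2e^{-2l/\sqrt\kappa}$. Our choice of l gives

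$$\|\bar\eta_i-\eta_i\|_\tau\le CN^{-p}\tau^{1/2}h^{k+1}.$$

For $Y=Iu$ we have $Z(t^{(i)})=\bar\eta_i$. Therefore

$$\varepsilon(Z)\le C\tau^{1/2}h^{k+1}.\tag{24}$$

For $Y=Iu+\xi_u$ we have $Z(t^{(i)})=\bar\eta_i-\mathrm T_p\xi_u(t^{(i)})$. Let $\xi_*=\xi_{u_*}$. At $t=t^{(i)}$,

$$S_t(\eta_i-\xi_*,v)=-\mu(1)\tau^{-1}m(\xi_*,v)\qquad(v\in X^0).$$

Testing with $\eta_i-\xi_*$ and using Lemma 4 gives $\|\eta_i-\xi_*\|_\tau\le C|\xi_*|\le Ch^{k+1+\nu}$.

The differentiated equations for $\xi_*$ and $\xi_u$ agree at t = 0 up to order p, so $\mathrm T_p\xi_*=\mathrm T_p\xi_u$. By Taylor's theorem, Lemma 4 and (12), $\|\xi_*-\mathrm T_p\xi_u\|_\tau\le Ch^{k+1}\tau^{p+1}$ on [0,τ]. Altogether,

$$\varepsilon(Z)\le Ch^{k+1}(h^\nu+\tau^p).\tag{25}$$

### 6.4 Proof of (5) and (6)

Take $Y=Iu+\xi_u$. Then $a(t;Y,v)=-(\nabla\cdot(A\nabla u),v_\circ)$, so (1) gives

$$\rho(t;v)=(Y_\circ'-\partial_tu,v_\circ)+b(t;Y_\circ-u,v).$$

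By (2), (12), (13), (14) and Lemma 4, $\|\rho\|_*\le Ch^{k+1+\nu}$. Apply Proposition 5 to (21), using (20), (23) and (25):

$$\max_n|e^n|+\Big(\tau\sum_n\|e^n\|^2\Big)^{1/2}\le C_1\mathcal N(\sqrt\kappa\,\tau)^p+Ch^{k+1}(h^\nu+\tau^p).$$

By (2) and Lemma 4, $\|u-Y_\circ\|_0\le Ch^{k+1+\nu}$ and $\|\nabla u-GY\|_0\le Ch^{k+1}$. The triangle inequality gives (5) and (6).

### 6.5 Proof of (7)

Take $Y=Iu$, which belongs to $C^{p+2}([0,T];X)$. We bound the contribution of each term of (21) to the quantity ε of Proposition 6.

*Spatial defect.* Now $\rho(t;v)=\mathcal E_u(t;v)+b(t;\Pi_{k+1}u-u,v)$. Hence $\|\rho\|_*+\|\partial_t\rho\|_*\le Ch^{k+1}$, and the contribution is at most $Ch^{k+1}$.

*History.* By (20) and (24), the contribution is at most $Ch^{k+1}$.

*Temporal defect.* By (22), $E(D)Y^n=O(\tau^p)$ and $DE(D)Y^n=O(\tau^{p+1})$ in both seminorms. The forms a and b are Lipschitz in time by (14). So the part of $\Theta^n$ containing E contributes $C\tau^p$.

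The sequences $\delta_B^n$ and $\tau^{-1}D^{p+1}Y^n$ vanish for n ≤ 0 and are $O(\tau^p)$ for all n. Their differences are $O(\tau^{p+1})$ for n ≥ p+2, since the stencil then lies in [0,T]. Both sequences therefore have total variation $O(\tau^p)$. The filter R increases total variation by at most the factor [R]. Hence $\sum_n|D\delta^n|\le C\tau^p$.

Proposition 6 now gives $\max_{1\le n\le N}\|U^n-Iu(t_n)\|\le C(h^{k+1}+\tau^p)$. At time $t_n$,

$$q-q_h^n=(q-\Pi_kq)+\Pi_k\big(A(GU^n-\nabla u)\big).$$

Since $GIu=\Pi_k\nabla u$, estimate (7) follows from (2). ∎

## 7. Proof of Theorem 2

*Lower bound.* Let λτ → ∞ in $\alpha/(\lambda\tau)+\Delta_r$. Since $\Delta_r(0)=\gamma_0(0)\ne0$, Hurwitz's theorem shows that $\Delta_r$ has no zero in $|\zeta|<1$, for every $r\in[1,\kappa]$.

The quotient $\Delta_\kappa/\Delta_1$ therefore omits $(-\infty,0]$ in this disc. Indeed, if it equalled −x with x ≥ 0, then $\Delta_r$ would vanish at that point for $r=(\kappa+x)/(1+x)\in[1,\kappa]$. So the principal square root

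$$\Psi=(\Delta_\kappa/\Delta_1)^{1/2}$$

is analytic in the disc and has positive real part. The shared-matrix condition $\gamma_1(0)=0$ gives Ψ(0) = 1.

Let $\mathcal A$ be the set of $\theta\in[-\pi,\pi]$ at which both $|\mathcal H_1-1|\le\frac13$ and $|\mathcal H_\kappa-1|\le\frac13$. On $\mathcal A$,

$$(\Delta_\kappa/\Delta_1)(e^{-i\theta})=\kappa\,\mathcal H_1(\theta)/\mathcal H_\kappa(\theta).$$

This number has modulus at least κ/2, and its argument is at most $2\arcsin\frac13$ in absolute value. Hence on $\mathcal A$,

$$\operatorname{Re}\Psi(e^{-i\theta})\ge\sqrt{\kappa/2}\cdot\tfrac{\sqrt8}3=\tfrac23\sqrt\kappa.$$

The mean value property of $\operatorname{Re}\Psi\ge0$ and Fatou's lemma give

$$1=\operatorname{Re}\Psi(0)\ge\frac{|\mathcal A|}{2\pi}\cdot\frac23\sqrt\kappa.$$

Thus $|\mathcal A|\le3\pi/\sqrt\kappa<10/\sqrt\kappa$. So a subset of $[-5/\sqrt\kappa,5/\sqrt\kappa]$ of positive measure lies outside $\mathcal A$. On it, $|\mathcal H_r-1|>\frac13$ for r = 1 or r = κ. This gives $K_p\ge\frac13(\sqrt\kappa/5)^p$.

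*Upper bound.* After multiplication by $(\sigma+D)^{p-1}$, scheme (3) for the scalar equation has the form (8). The proof of Proposition 5 applies to it with B = L = 0, so the stability constant is independent of N. The response to a unit impulse is therefore square summable. Its generating function, $1/(\tau^{-1}z\mu+\lambda(\kappa E+r\Gamma))$ with $z=1-\zeta$, is then analytic in $|\zeta|<1$. This is unconditional stability.

With $z=1-e^{-i\theta}$ we have $|z|\le|\theta|$. Lemma 3(2), Lemma 3(3) and $|W|\ge1$ give

$$|\mathcal H_r(\theta)-1|=\frac{(\kappa-r)|E|}{|\kappa E+r\Gamma|}\le2\sigma^{-p}|\theta|^p=2(8p\sqrt\kappa)^p|\theta|^p.\qquad∎$$

**Comparison with [7, 8].** Those schemes have a parameter δ and an implicit coefficient $a_0$. For 3 ≤ p ≤ 5, the formulas for the endpoints of their stability region [8, §3.1] force $c\kappa\delta\le a_0\le c'$, with $c,c'>0$ depending only on p. Their response satisfies $|\mathcal H_1-1|\sim a_0\delta^{-p}|\theta|^p$ as θ → 0. Hence their $K_p$ is at least a constant times $\kappa^p$, compared with the optimal order $\kappa^{p/2}$ attained here.
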